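\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\newcommand\cA{\mathcal{A}}
\newcommand\cI{\mathcal{I}}
\newcommand\re{{\rm e}}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{On Borel's conjecture for increasing solutions of second-order algebraic differential equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borel conjectured that a real solution of an algebraic differential equation on a half-line
is bounded by an iterated exponential.
This holds in order one and fails in order two, but the classical counterexamples are far from monotone.
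For increasing solutions Bank disproved the conjecture in order three and confirmed it for a broad class of solutions in order two.
We settle the second-order case.
We give an explicit second-order equation with integer coefficients
whose increasing, real analytic solutions exceed any prescribed function at arbitrarily large values of $x$.
We then show that the same can be achieved with any finite number of positive derivatives, so convexity does not restore the bound.
Lastly we construct an analytic solution of a second-order equation
that has every derivative eventually positive and exceeds each iterated exponential for all large $x$.
The proofs use state-dependent scalings of time under which the derivatives of all orders are controlled by an algebra of bounded functions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An algebraic differential equation is a polynomial relation between a variable $x$,
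a function $y(x)$, and finitely many derivatives of $y$.
Real solutions of such equations often blow up at a finite value of $x$.
A classical problem is to determine how rapidly a solution can grow if it exists on an entire half-line.

In 1899 Borel \cite{Bo99} proved that for first-order equations such solutions are eventually smaller than $\exp(\exp(x))$.
Lindel\"of \cite{Li99} improved the bound to $\exp(x^C)$, for a constant $C$, see also Hardy \cite{Ha12}.
Borel further proposed that in every order the solutions are bounded by an iterated exponential whose height depends only on the order.

Vijayaraghavan \cite{Vi32} showed that this is false in order two.
A simple example, due to Basu, Bose and Vijayaraghavan \cite{BaBo37}, is
\begin{equation}
y(x) = \frac{1}{2 - \cos(x) - \cos(\alpha x)}.
\label{eq:BBV}
\end{equation}
For a suitable irrational number $\alpha$, this exceeds any given function on a sequence tending to infinity.
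However, \eqref{eq:BBV} is large only on narrow spikes, and between these it returns to values less than $1$.
This leaves the question, which goes back to \cite{BaBo37} and was taken up by Bank \cite{Ba75,Ba78},
of whether {\em increasing} solutions of second-order equations obey Borel's bound, or any bound.

Bank \cite{Ba75} adapted the earlier examples to show that no bound holds for increasing solutions in order three.
In order two he verified Borel's conjecture for a broad class of solutions \cite{Ba78}.
Bounds by iterated exponentials also hold for solutions that belong to a Hardy field \cite{Bo82,Ro83}.
In the other direction, Rubel \cite{Ru81} found a fourth-order equation whose smooth solutions approximate every continuous function.
Bournez and Pouly \cite{BoPo20}, answering questions of Rubel and Boshernitzan \cite{Bo86},
achieved this with analytic solutions of a system whose dimension they estimate to be more than three hundred.
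To our knowledge the question for order two has remained open.

In this paper we answer it in the negative.
Our first result is an explicit second-order equation whose increasing analytic solutions admit no bound (Theorem \ref{th:increasing}).
The second extends this to solutions whose first $m$ derivatives are positive, for any $m$ (Theorem \ref{th:convex}).
Like \eqref{eq:BBV}, these solutions are large only some of the time.
The third result provides a solution that outgrows every iterated exponential along the whole half-line
and has all of its derivatives eventually positive (Theorem \ref{th:tower}).
By Borel's theorem the order cannot be lowered in any of the three results.

One can make \eqref{eq:BBV} monotone by integrating it, but this raises the order.
We instead use the quasi-periodic denominator of \eqref{eq:BBV} to prescribe the {\em ratio} $x/y$.
The resulting equation is homogeneous, and after dividing out the homogeneity it becomes a linear flow on a torus that has been slowed to rest at one point.
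Such flows go back to Stepanoff \cite{St36}.
Here the time scaling is not differentiable at the rest point,
and its slope there is critical: it is just small enough for $x$ to increase,
and just large enough for $x$ to stay bounded as the rest point is approached.

The results are stated in \S\ref{sec:mainResults}.
In \S\ref{sec:timeScaling} we explain how a scaling of time gives control of higher derivatives.
The torus flow is studied in \S\ref{sec:torus}.
Theorem \ref{th:tower} needs a different system, whose growth is determined in \S\ref{sec:revolution}
and whose derivatives are estimated in \S\ref{sec:derivatives}.
The proofs are assembled in \S\ref{sec:proofs}, and \S\ref{sec:conc} ends the paper with a conjecture.

\section{Preliminaries and main results}
\label{sec:mainResults}

We fix terminology in \S\ref{sub:notation} and recall a standard elimination principle in \S\ref{sub:elimination}.
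The equation behind the first theorem is written down in \S\ref{sub:equation}, and the theorems follow in \S\ref{sub:results}.

\subsection{Key notation}
\label{sub:notation}

We write $\exp_k$ for the $k^{\rm th}$ iterate of the exponential function.
A property holds {\em eventually} if it holds for all sufficiently large $x$.
Primes denote derivatives with respect to $x$, and dots denote derivatives with respect to an auxiliary time $t$.

\begin{definition}
A {\em second-order algebraic differential equation} is an equation
\begin{equation}
P(x,y,y',y'') = 0,
\label{eq:ADE}
\end{equation}
where $P$ is a non-zero real polynomial.
\end{definition}

\begin{definition}
A continuous function $\Phi : [0,\infty) \to \mathbb{R}$ is a {\em majorant} for a family of functions
if each member $y$ of the family eventually satisfies $y(x) \le \Phi(x)$.
\end{definition}

Solutions of low regularity can be glued together at singular points of an equation, as in \cite{Ru81}.
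We make no use of this freedom, as all solutions in this paper are real analytic.

\subsection{Elimination}
\label{sub:elimination}

The real analytic functions on an open interval form an integral domain, and we work in its field of fractions.

\begin{lemma}
Let $f_1,\ldots,f_k$ be real analytic on an open interval, and let $K$ be the field of all elements
that are algebraic over $\mathbb{Q}(f_1,\ldots,f_k)$.
Suppose $f_1',\ldots,f_k' \in K$.
Then $K$ is closed under differentiation,
and any $k+1$ elements of $K$ satisfy a non-trivial polynomial relation with integer coefficients.
\label{le:elimination}
\end{lemma}

\begin{proof}
The derivative of any element of $\mathbb{Q}(f_1,\ldots,f_k)$ lies in $K$.
For $f \in K$, differentiating the minimal polynomial relation of $f$ therefore gives $f' \in K$.
The second claim holds because $K$ has transcendence degree at most $k$ over $\mathbb{Q}$.
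\end{proof}

\subsection{An explicit equation}
\label{sub:equation}

Define the rational expressions
\begin{equation}
\begin{aligned}
p &= \frac{1}{y'} - \frac{x}{y}, \qquad &
G &= \frac{3 y \left( y'^2 + y y'' \right)}{2 x y'^3}, \\
S_1 &= \frac{2 x^2}{y^2} - G, &
S_2 &= G - \frac{x^2}{y^2},
\end{aligned}
\label{eq:pG}
\end{equation}
and consider the equation
\begin{equation}
\left( 3 p^2 - S_1 (1 - S_1) - 2 S_2 (1 - S_2) \right)^2 = 8 S_1 S_2 (1 - S_1) (1 - S_2).
\label{eq:main}
\end{equation}
The difference of the two sides is a monic quartic in $G$.
So after clearing denominators \eqref{eq:main} has the form \eqref{eq:ADE},
where $P$ has integer coefficients and degree four in $y''$.
The equation is unchanged when $x$ and $y$ are multiplied by the same constant.

\subsection{Main results}
\label{sub:results}

\begin{theorem}
For every continuous function $\Phi : [0,\infty) \to \mathbb{R}$,
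equation \eqref{eq:main} has a real analytic solution $y$ on $(0,\infty)$, with $y > 0$ and $y' > 0$ throughout,
such that $y(x) > \Phi(x)$ for arbitrarily large values of $x$.
\label{th:increasing}
\end{theorem}

Thus the increasing solutions of one fixed second-order equation have no majorant.
The solutions come from a one-parameter family, and for each $\Phi$ a residual set of parameter values has the stated property.
Requiring finitely many further derivatives to be positive makes no difference:

\begin{theorem}
For every integer $m \ge 1$ there is an equation \eqref{eq:ADE} with integer coefficients that has the following property.
For every continuous function $\Phi : [0,\infty) \to \mathbb{R}$ it has a real analytic solution $y$ on $(0,\infty)$,
with $y, y', \ldots, y^{(m)} > 0$ throughout, such that $y(x) > \Phi(x)$ for arbitrarily large values of $x$.
\label{th:convex}
\end{theorem}

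The solutions that we construct for these theorems repeatedly fall below a fixed power of $x$.
One might hope to save Borel's conjecture by asking for the bound only along some sequence,
or by asking every derivative to have an eventual sign, as is the case in a Hardy field.
The conjecture fails even with both modifications:

\begin{theorem}
There is an equation \eqref{eq:ADE} with integer coefficients that has a real analytic solution $y$ on $(10,\infty)$ such that
\begin{enumerate}
\item[(i)]
for every $j \ge 0$, the derivative $y^{(j)}$ is eventually positive, and
\item[(ii)]
eventually $y(x) \ge \exp_{\lfloor x/22 \rfloor}(1)$.
\end{enumerate}
In particular $y(x) / \exp_k(x) \to \infty$ as $x \to \infty$ for every $k$.
\label{th:tower}
\end{theorem}

\section{A state-dependent time scaling}
\label{sec:timeScaling}

Let $y$ be smooth with $y, y' > 0$, and put $h = y'/y$.
If we use $\log(y)$ as time, differentiation becomes the operator
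\begin{equation}
D = \frac{1}{h} \frac{d}{d x}.
\label{eq:D}
\end{equation}
A function can have arbitrarily steep jumps as a function of $x$ and yet vary at a bounded rate in this time.
In that case its high powers have many positive derivatives.

\begin{lemma}
Let $g = D \log(h)$, and suppose $|D^i g| \le C$ on an interval for $0 \le i \le m$.
Then there is an integer $N \ge 1$, depending only on $m$ and $C$,
such that the first $m$ derivatives of $y^N$ are positive on this interval.
\label{le:powers}
\end{lemma}

\begin{proof}
By induction $\left( y^N \right)^{(j)} = y^N h^j q_j$, where $q_0 = 1$ and
\begin{equation}
q_{j+1} = (N + j g) q_j + D q_j \,.
\nonumber
\end{equation}
So $q_j$ is a monic polynomial of degree $j$ in $N$.
For $j \le m$ its coefficients are universal polynomials in $g, D g, \ldots, D^m g$, hence are bounded in terms of $m$ and $C$.
Thus $q_1,\ldots,q_m > 0$ once $N$ is large enough.
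\end{proof}

\section{A slowed linear flow on the torus}
\label{sec:torus}

In this section we construct solutions of \eqref{eq:main} in parametric form.
Let $a_1 = \sqrt{1/3}$ and $a_2 = \sqrt{2/3}$.
Given $\varphi \in \mathbb{R}$, let $\theta_1 = a_1 t$ and $\theta_2 = a_2 t + \varphi$,
write $s_i = \sin(\theta_i)$ and $c_i = \cos(\theta_i)$, and define
\begin{equation}
v(t) = \sqrt{s_1^2 + s_2^2}, \qquad
Y(t) = \exp \left( \int_0^t \frac{d \tau}{v(\tau)} \right), \qquad
X(t) = v(t) Y(t).
\label{eq:XY}
\end{equation}
The functions $X$ and $Y$ are defined and analytic on any interval containing $0$ on which $v > 0$.
The function $v$ has a zero if and only if $\varphi$ belongs to the countable set
\begin{equation}
Z = \left\{ \pi \big( \ell - k \sqrt{2} \big) \,\middle|\, k, \ell \in \mathbb{Z} \right\}.
\nonumber
\end{equation}

\begin{lemma}
If $\varphi \notin Z$, then $X$ is an increasing analytic diffeomorphism from $\mathbb{R}$ to $(0,\infty)$.
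The function $y_\varphi = Y \circ X^{-1}$ is a real analytic solution of \eqref{eq:main} with $y_\varphi, y_\varphi' > 0$.
\label{le:solution}
\end{lemma}

\begin{proof}
Let $H = s_1^2 + 2 s_2^2$.
Differentiating $v^2$ twice gives
\begin{equation}
v \dot{v} = a_1 s_1 c_1 + a_2 s_2 c_2 \,, \qquad
\frac{d}{d t} (v \dot{v}) = 1 - \frac{2 H}{3}.
\label{eq:vdot}
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\dot{v}^2 \le a_1^2 c_1^2 + a_2^2 c_2^2 = 1 - \frac{H}{3} \le 1 - \frac{v^2}{3}.
\label{eq:slope}
\end{equation}
Hence $\dot{X} = (1 + \dot{v}) Y > 0$, and also $\dot{Y} = Y/v > 0$.
Since $v \le \sqrt{2}$, we have $X, Y \to 0$ as $t \to -\infty$, and $Y \to \infty$ as $t \to \infty$.
Also $X \ge Y$ whenever $s_1^2 = 1$, so $X \to \infty$.
This proves every claim except that $y = y_\varphi$ satisfies \eqref{eq:main}.

At $x = X(t)$ we have
\begin{equation}
\frac{x}{y} = v, \qquad \frac{1}{y'} = v + v \dot{v}.
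\label{eq:ratios}
\end{equation}
So $p = v \dot{v}$, $1 + \dot{v} = y/(x y')$, and $\dot{X} = y^2/(x y')$.
Differentiating the second equation of \eqref{eq:ratios} with respect to $t$ produces
\begin{equation}
-\frac{y^2 y''}{x y'^3} = \frac{y}{x y'} - \frac{2 H}{3},
\nonumber
\end{equation}
which says that $G = H$.
Then \eqref{eq:pG} gives $S_1 = s_1^2$ and $S_2 = s_2^2$.
From \eqref{eq:vdot},
\begin{equation}
3 p^2 - s_1^2 c_1^2 - 2 s_2^2 c_2^2 = 2 \sqrt{2} \,s_1 c_1 s_2 c_2 \,,
\nonumber
\end{equation}
and the square of this identity is \eqref{eq:main}.
\end{proof}

For $\varphi \in Z$ the orbit runs into a zero of $v$.
The next lemma shows that $y$ then blows up at a finite value of $x$.
Whereas \eqref{eq:slope} only needs $a_1^2 + a_2^2 \le 1$, here equality is essential.

\begin{lemma}
Let $\varphi = \pi \big( \ell - k \sqrt{2} \big)$, where $k, \ell \in \mathbb{Z}$ and $k \ge 1$, and let $t^* = \sqrt{3} \,\pi k$.
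Then $v > 0$ on $[0,t^*)$.
As $t \to t^*$ from below, $Y(t) \to \infty$ while $X(t)$ has a finite limit.
\label{le:blowUp}
\end{lemma}

\begin{proof}
Since $\sqrt{2}$ is irrational, $t^*$ is the only zero of $v$.
With $\tau = t^* - t$,
\begin{equation}
v^2 = \sin^2(a_1 \tau) + \sin^2(a_2 \tau) = \tau^2 + O(\tau^4).
\nonumber
\end{equation}
Thus $1/v - 1/\tau$ is bounded on $[0,t^*)$, so $\tau Y$ has a finite positive limit.
Since $v/\tau \to 1$, the function $X$ has the same limit.
\end{proof}

Lastly we verify the hypothesis of Lemma \ref{le:powers}.

\begin{lemma}
Let $\varphi \notin Z$, $h = y_\varphi'/y_\varphi$, and $g = D \log(h)$.
For each $i \ge 0$, the function $D^i g$ is bounded on $(0,\infty)$ by a constant that is independent of $\varphi$.
\label{le:bounded}
\end{lemma}

\begin{proof}
In terms of $t$ we have $D = v \frac{d}{d t}$.
Let $n_i = s_i/v$ and $\sigma = v^2/(1 + \dot{v})$.
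By \eqref{eq:slope}, $0 < \sigma \le 3 (1 - \dot{v}) \le 6$.
So the six functions
\begin{equation}
v, \quad c_1, \quad c_2, \quad n_1, \quad n_2, \quad \sigma
\label{eq:generators}
\end{equation}
are bounded independently of $\varphi$.
Both
\begin{equation}
\dot{v} = a_1 n_1 c_1 + a_2 n_2 c_2 \qquad \text{and} \qquad
\eta = \frac{2 H}{3 (1 + \dot{v})} = \frac{2}{3} \sigma \left( n_1^2 + 2 n_2^2 \right)
\nonumber
\end{equation}
are polynomials in \eqref{eq:generators}.
By \eqref{eq:vdot}, $D \dot{v} = 1 - \dot{v}^2 - 2 H/3$, and so $D \log(1 + \dot{v}) = 1 - \dot{v} - \eta$.
Therefore
\begin{equation}
D v = v \dot{v}, \quad
D c_i = -a_i v^2 n_i \,, \quad
D n_i = a_i c_i - n_i \dot{v}, \quad
D \sigma = \sigma (3 \dot{v} - 1 + \eta).
\nonumber
\end{equation}
That is, $D$ maps polynomials in \eqref{eq:generators} to polynomials in \eqref{eq:generators}, by formulas that do not involve $\varphi$.
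By \eqref{eq:ratios}, $1/h = Y v (1 + \dot{v})$.
Hence $g = \eta - 2$ is such a polynomial, and the result follows.
\end{proof}

\section{One exponentiation per revolution}
\label{sec:revolution}

We now turn to Theorem \ref{th:tower}.
Here the growth does not come from Diophantine approximation.
It comes from an angle that revolves in bounded time, with the size of the solution exponentiated on each revolution.
The simplest instance is the following, which is proved in Appendix \ref{app:autonomous} and is not needed for the theorems.

\begin{proposition}
The solution of
\begin{equation}
y' = \frac{y}{\sqrt{2 - 2 \cos(x) + y^{-2}} - \sin(x)}, \qquad y(0) = 16,
\label{eq:simple}
\end{equation}
exists for all $x \ge 0$, is increasing, and eventually exceeds $\exp_k(x)$ for every $k$.
It satisfies an equation \eqref{eq:ADE} in which $x$ does not appear.
\label{pr:autonomous}
\end{proposition}

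To obtain positive derivatives we modify \eqref{eq:simple}.
For $x \ge 10$, $\theta \in \mathbb{R}$, and $0 < w \le 1$, write $s = \sin(\theta)$ and $c = \cos(\theta)$, and let
\begin{equation}
\begin{aligned}
r &= \sqrt{2 - 2 c + w^2}, \quad & n &= \frac{s}{r}, & \kappa &= 1 - \frac{1}{x}, & \rho &= r (1 - \kappa n), \\
h &= x + \frac{1}{\rho}, & \chi &= \frac{w}{w + r^8}, \quad & \nu &= \frac{1 + n}{2 x (1 - \kappa n)}. \quad
\end{aligned}
\label{eq:definitions}
\end{equation}
We study the analytic initial value problem
\begin{equation}
\begin{aligned}
\theta' &= \Theta = 1 - (1 + \chi) \nu + r^{1/2}, \qquad & \theta(10) &= 0, \\
w' &= -h w, & w(10) &= 2^{-18}.
\end{aligned}
\label{eq:system}
\end{equation}
The function in Theorem \ref{th:tower} will be
\begin{equation}
y = A + B, \qquad \text{where}~ A = \frac{1}{r} ~\text{and}~ B = w^{-1/4}.
\label{eq:y}
\end{equation}
Informally, $B$ supplies the growth, and its derivatives can only have the wrong sign while $\theta$ is very close to $2 \pi \mathbb{Z}$.
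There $r' \approx -1$, so $A$ behaves like $1/(x^* - x)$ for some $x^*$.
All of its derivatives are then positive and they dominate those of $B$.
The switch $\chi$ ends this behaviour only after $B$ has become much larger than $A$.

We first record some elementary facts.
Since $r^2 = s^2 + (1-c)^2 + w^2$,
\begin{equation}
w \le r \le \sqrt{5}, \qquad |n| < 1, \qquad \frac{1}{x} \le 1 - \kappa n \le 2, \qquad r h \le 4 x.
\label{eq:basic}
\end{equation}
If $0 \le \theta \le \pi$, then
\begin{equation}
\frac{\theta}{2} \le r \le \theta + w, \qquad h \ge \frac{1}{r}.
\label{eq:firstHalf}
\end{equation}
Direct calculations give
\begin{equation}
1 - 2 \nu = \frac{\kappa - n}{1 - \kappa n}, \qquad
1 - \nu = \frac{(1 + \kappa)(1 - n)}{2 (1 - \kappa n)}.
\label{eq:nu}
\end{equation}
So $0 < \nu < 1$ and $|\Theta| < 3$.
Moreover,
\begin{align}
\Theta &\ge \tfrac{9}{10}, && \text{if}~ s \le 0, \label{eq:Theta1} \\
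\Theta &\ge -\tfrac{1}{10} s h, && \text{if}~ s \ge 0, \label{eq:Theta2} \\
\Theta &\ge \tfrac{1}{2} r^{1/2}, && \text{if}~ r \ge w^{1/9} ~\text{and}~ w \le 2^{-18}, \label{eq:Theta3} \\
\Theta &\le x (1 - n) + r^{1/2}, && \text{always}. \label{eq:Theta4}
\end{align}
The first two bounds follow from $\Theta \ge 1 - 2 \nu$.
Indeed if $n \le 0$ then $1 - 2 \nu \ge \kappa$, while if $n \ge 0$ then $\kappa - n \ge -n/x$, so $1 - 2 \nu \ge -s/(x \rho)$.
The other two follow from $\Theta = (1 - \nu) - \chi \nu + r^{1/2}$.
For \eqref{eq:Theta3} we use $\chi \le w/r^8 \le w^{1/18} r^{1/2}$, and for \eqref{eq:Theta4} we use \eqref{eq:basic} and \eqref{eq:nu}.

\begin{lemma}
The solution of \eqref{eq:system} exists for all $x \ge 10$ and satisfies
\begin{equation}
w(x) \le \re^{-(x^2 - 100)/2}.
\label{eq:wSmall}
\end{equation}
Furthermore, eventually $B(x) \ge \exp_{\lfloor x/22 \rfloor}(1)$.
\label{le:growth}
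\end{lemma}

\begin{proof}
As long as the solution exists, $w$ is decreasing, and \eqref{eq:wSmall} holds because $h \ge x$.

\myStep{1}{Rule out blow-up.}
Suppose the maximal interval of existence is $[10,x^*)$, where $x^* < \infty$.
As $x \to x^*$ the angle $\theta$ has a limit $\theta^*$, because $|\Theta| < 3$.
So $w \to 0$, which means that $h$ is not integrable on $[10,x^*)$.
Since $h \le 4 x/r$, we must have $\theta^* \in 2 \pi \mathbb{Z}$, and by periodicity we may assume $\theta^* = 0$.
By \eqref{eq:Theta1}, $\theta' > 0$ at every zero of $\theta$, so $\theta$ has constant sign near $x^*$.

First suppose $\theta < 0$ near $x^*$.
Then $|\theta| \ge \frac{9}{10} (x^* - x)$ by \eqref{eq:Theta1}, so near $x^*$
\begin{equation}
\rho = r + \kappa |s| \ge \tfrac{19}{10} |s| \ge \tfrac{3}{2} (x^* - x).
\nonumber
\end{equation}
Integrating $w' = -h w$ gives $w \ge C^{-1} (x^* - x)^{2/3}$ for some $C > 0$.
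But also $\rho \ge r \ge w$, so $h \le x + C (x^* - x)^{-2/3}$.
This is integrable, which is a contradiction.

Next suppose $\theta > 0$ near $x^*$.
Then $\theta' \ge -\theta h/10$ by \eqref{eq:Theta2}, so $\theta w^{-1/10}$ is non-decreasing.
Since $w \to 0$, it follows that $r \ge \theta/2 \ge w^{1/9}$ near $x^*$.
By \eqref{eq:Theta3}, $\theta$ is then positive and increasing, so cannot tend to $0$.

\myStep{2}{Bound the duration of a revolution.}
By \eqref{eq:Theta1}, $\theta$ takes each value $2 \pi k$ at most once, and exceeds it afterwards.
Suppose $\theta(x_k) = 2 \pi k$, as is true for $x_0 = 10$, and write $\vartheta = \theta - 2 \pi k$.
Note that $w^{1/9} \le \frac{1}{4}$.

While $0 \le \vartheta \le 2 w^{1/9}$, \eqref{eq:firstHalf} gives $h \ge \frac{1}{3} w^{-1/9}$, hence $\left( w^{1/9} \right)' \le -\frac{1}{27}$.
So $\vartheta$ reaches $2 w^{1/9}$ within time $\frac{27}{4}$.
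While $2 w^{1/9} \le \vartheta \le \pi$, \eqref{eq:firstHalf} and \eqref{eq:Theta3} give $\vartheta' \ge \sqrt{\vartheta/8}$.
As $w$ is decreasing, the inequality $\vartheta \ge 2 w^{1/9}$ persists, and $\vartheta$ reaches $\pi$ within a further time $4 \sqrt{2 \pi}$.
By \eqref{eq:Theta1} it then reaches $2 \pi$ within time $\frac{10 \pi}{9}$.
The sum of these three times is less than $21$.
Thus $x_k$ exists for all $k \ge 0$ and
\begin{equation}
x_{k+1} - x_k \le 21.
\label{eq:duration}
\end{equation}
Also $x_k \to \infty$, because $|\Theta| < 3$.

\myStep{3}{Estimate the gain in one revolution.}
Let $\delta = w(x_k)^{1/2}$.
Choose an interval $J \subset [x_k,x_{k+1}]$ over which $\vartheta$ passes from $\delta$ to $2 \delta$ without leaving $[\delta,2 \delta]$.
On $J$ we have $w \le \delta^2$, $\delta/2 \le r \le 3 \delta$, and $n \ge 0$, so
\begin{equation}
1 - n \le 1 - n^2 = \frac{(1-c)^2 + w^2}{r^2} \le 20 \delta^2.
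\nonumber
\end{equation}
By \eqref{eq:Theta4}, \eqref{eq:wSmall}, and \eqref{eq:duration}, if $k$ is large then $\Theta \le 2 \delta^{1/2}$ on $J$.
Thus $J$ has length at least $\delta^{1/2}/2$.
Since $h \ge 1/(3 \delta)$ on $J$, we obtain $-\log(w(x_{k+1})) \ge \delta^{-1/2}/6$.
In terms of $U_k = -\frac{1}{8} \log(w(x_k))$, this reads $U_{k+1} \ge \re^{2 U_k}/48$.

As $U_k \to \infty$, there is $k_0$ such that $U_{k_0} \ge 1$ and $U_{k+1} \ge \re^{U_k}$ for all $k \ge k_0$.
For such $k$ and $x \in [x_k,x_{k+1}]$ we have $B(x) \ge \re^{2 U_k} \ge \exp_{k - k_0}(1)$.
By \eqref{eq:duration}, $k \ge (x - 31)/21$, so $k - k_0 \ge x/22$ when $x$ is large.
\end{proof}

\section{Derivatives of the two summands}
\label{sec:derivatives}

In this section the quantities \eqref{eq:definitions} are evaluated along the solution of \eqref{eq:system},
so are functions of $x \in [10,\infty)$.
We use the time scaling \eqref{eq:D} with $h$ as in \eqref{eq:definitions}.
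As in Lemma \ref{le:bounded}, the main tool is an algebra of bounded functions that is preserved by $D$.

Call any product of real powers of $x$, $r$, $\rho$, $h$, and $w$ a {\em monomial}.
Let $\cA$ be the real algebra generated by $c$, $n$, $\chi$, and all bounded monomials.
Every element of $\cA$ is bounded.
Besides $1/x$, $1/h$, and $r^{1/2}$, we need the monomials
\begin{equation}
a = \frac{1}{r h}, \quad
b = \frac{1}{\rho h}, \quad
\mu = \frac{r}{x \rho}, \quad
\omega = \frac{w^2}{r^2}, \quad
\gamma = \frac{w^2}{r \rho}, \quad
\lambda = \frac{r^3}{\rho}.
\label{eq:monomials}
\end{equation}
By \eqref{eq:definitions} and \eqref{eq:basic} we have $b, \mu, \omega \le 1$ and $a = b (1 - \kappa n) \le 2$.
Observe that
\begin{equation}
1 - c = \tfrac{1}{2} r^2 (1 - \omega), \qquad
1 - n^2 = \omega + \tfrac{1}{4} r^2 (1 - \omega)^2.
\label{eq:cn}
\end{equation}
Considering the cases $\omega \le \frac{1}{2}$ and $\omega > \frac{1}{2}$ separately gives $r^2 \le 16 (1 - n^2)$.
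Since $1 - n^2 \le 2 (1 - \kappa n)$, we conclude that $\gamma \le 2$ and $\lambda \le 32$.
So the monomials \eqref{eq:monomials} belong to $\cA$, as do $s = n r$, $\kappa$, $\nu = \mu (1 + n)/2$, and $\Theta$.

\begin{lemma}
We have $D \cA \subset \cA$, and $D \log(M) \in \cA$ for every monomial $M$.
Consequently, if $f \in \cA$ and $j \ge 0$, then
\begin{equation}
D^j (M f) \in M \cA, \qquad (M f)^{(j)} \in M h^j \cA.
\label{eq:symbol}
\end{equation}
\label{le:algebra}
\end{lemma}

\begin{proof}
From \eqref{eq:system} and $\rho = r - \kappa s$,
\begin{equation}
r' = n \Theta - h r \omega, \qquad
\rho' = r' - \kappa c \Theta - \frac{s}{x^2}, \qquad
h' = 1 - \frac{\rho'}{\rho^2}.
\label{eq:rprime}
\end{equation}
Thus $D \log(x) = 1/(x h)$, $D \log(w) = -1$, and
\begin{align}
D \log(r) &= a n \Theta - \omega, \nonumber \\
D \log(\rho) &= b (n - \kappa c) \Theta - \gamma - b s/x^2, \label{eq:Drho} \\
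D \log(h) &= h^{-2} - b D \log(\rho). \label{eq:Dh}
\end{align}
These all lie in $\cA$, so $D \log(M) \in \cA$ for every monomial, and $D M \in \cA$ for every bounded monomial.
For the other generators,
\begin{equation}
D c = -\frac{s \Theta}{h}, \quad
D n = a c \Theta - n D \log(r), \quad
D \chi = -\chi (1 - \chi) \big( 1 + 8 D \log(r) \big).
\nonumber
\end{equation}
Hence $D \cA \subset \cA$, and \eqref{eq:symbol} follows by induction.
\end{proof}

In the next two lemmas $\{ \xi_k \}$ is a sequence tending to infinity, and all limits are taken along $x = \xi_k$.

\begin{lemma}
Suppose $r \le w^{1/6}$ at each $\xi_k$.
Then $r^{j+1} A^{(j)} \to j!$ for every $j \ge 0$.
\label{le:A}
\end{lemma}

\begin{proof}
By \eqref{eq:nu} and \eqref{eq:cn},
\begin{align*}
\Theta &= \frac{\kappa - n}{1 - \kappa n} + (1 - \chi) \nu + r^{1/2}, \\
h r \omega &= x r \omega + \frac{1 - n^2}{1 - \kappa n} - \tfrac{1}{4} x \mu r^2 (1 - \omega)^2.
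\end{align*}
We substitute these into \eqref{eq:rprime}.
Since $n (\kappa - n) - (1 - n^2) = -(1 - \kappa n)$ and $1 - \chi = \chi r^8/w$, the result is $r' = -1 + E$, where
\begin{equation}
E = \frac{r^8}{w} \,n \nu \chi + r^{1/2} n + x r \left( \tfrac{1}{4} \mu r (1 - \omega)^2 - \omega \right).
\nonumber
\end{equation}
Each term is an element of $\cA$ multiplied by one of the monomials $r^8/w$, $r^{1/2}$, and $x r$.
At $\xi_k$ these monomials are at most $x w^{1/12}$.
So by \eqref{eq:symbol} and $r h \le 4 x$, we have $r^i E^{(i)} = O \left( x^{i+1} w^{1/12} \right)$ for every $i \ge 0$.
This tends to zero by \eqref{eq:wSmall}.
Thus $r' \to -1$, and $r^{i-1} r^{(i)} \to 0$ for every $i \ge 2$.

By Fa\`a di Bruno's formula, $r^{j+1} (1/r)^{(j)} - j! (-r')^j$ is a polynomial in the quantities $r^{i-1} r^{(i)}$, $1 \le i \le j$,
and each of its terms has a factor with $i \ge 2$.
The result follows.
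\end{proof}

\begin{lemma}
Suppose $r \ge w^{1/2}$ at each $\xi_k$.
Then $\liminf B^{(j)}/(B h^j) \ge 4^{-j}$ for every $j \ge 0$.
\label{le:B}
\end{lemma}

\begin{proof}
For $i \ge 1$ let $g_i = h^{(i)}/h^{i+1}$.
These functions belong to $\cA$ because
\begin{equation}
g_1 = D \log(h), \qquad g_{i+1} = D g_i + (i+1) g_1 g_i \,.
\label{eq:gi}
\end{equation}
Since $B' = h B/4$, the difference $B^{(j)}/(B h^j) - 4^{-j}$ is a polynomial in the $g_i$ with non-negative coefficients.
So it is enough to show that every subsequence of $\{ \xi_k \}$ has a further subsequence along which each $g_i$ has a non-negative limit.
We may therefore assume that $a \to a_\infty$ and $b \to b_\infty$, where $a_\infty, b_\infty \ge 0$.

\myStep{1}{Discard the terms that vanish together with their derivatives.}
Let
\begin{equation}
\cI = \left\{ f \in \cA \,\middle|\, D^i f \to 0 ~\text{for all}~ i \ge 0 \right\},
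\nonumber
\end{equation}
and write $\equiv$ for congruence modulo $\cI$.
By Lemma \ref{le:algebra} and the Leibniz rule, $\cI$ is an ideal and $D \cI \subset \cI$.
So congruences can be multiplied and differentiated.
The Leibniz rule and induction on $i$ also show that if $f, \tilde{f} \in \cA$, $f \tilde{f} \equiv 0$, and $\liminf |\tilde{f}| > 0$, then $f \equiv 0$.

By \eqref{eq:symbol}, $\cI$ contains every bounded monomial that tends to zero.
This applies to $1/x$ and $1/h$.
By \eqref{eq:wSmall} it also applies to $\omega$ and $\gamma$, because $\omega \le w$ and $\gamma = x \mu \omega \le x w$ at $\xi_k$.
Hence $\kappa \equiv 1$, and \eqref{eq:Drho} and \eqref{eq:Dh} reduce to
\begin{equation}
D \log(\rho) \equiv b (n - c) \Theta, \qquad g_1 \equiv b^2 (c - n) \Theta.
\label{eq:reduced}
\end{equation}

\myStep{2}{Treat the case $a_\infty = 0$.}
Here $a \equiv 0$, so
\begin{equation}
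b (1 - n) \equiv b (1 - \kappa n) = a \equiv 0, \qquad
b (1 - c) = \tfrac{1}{2} a \lambda (1 - \omega) \equiv 0.
\nonumber
\end{equation}
Thus $g_1 \equiv 0$ by \eqref{eq:reduced}.
Then $g_i \equiv 0$ for all $i$ by \eqref{eq:gi}, and so $g_i \to 0$.

\myStep{3}{Treat the case $a_\infty > 0$.}
Here $r = 1/(a h) \to 0$, so $r^{1/2} \equiv 0$.
By \eqref{eq:cn}, $c \equiv 1$ and $(1 + n)(1 - n) \equiv 0$.
Since $1 - \kappa n = a/b \ge a$ and $\kappa \to 1$, we have $\liminf (1 - n) > 0$.
Therefore $n \equiv -1$, and hence $\nu \equiv 0$ and $\Theta \equiv 1$.
Now \eqref{eq:reduced} gives $D \log(\rho) \equiv -2 b$ and $g_1 \equiv 2 b^2$, so
\begin{equation}
D b = -b \left( D \log(\rho) + g_1 \right) \equiv 2 b^2 - 2 b^3.
\nonumber
\end{equation}
Induction with \eqref{eq:gi} yields $g_i \equiv i! \,2^i b^{i+1}$ for all $i \ge 1$.
Thus $g_i \to i! \,2^i b_\infty^{i+1} \ge 0$.
\end{proof}

\section{Proofs of Theorems \ref{th:increasing}--\ref{th:tower}}
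\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:increasing}]
We use the functions \eqref{eq:XY} and a Baire category argument.
For each integer $j \ge 1$, let $V_j$ be the set of all $\varphi \in \mathbb{R}$ for which there exists $t > j$ such that
\begin{equation}
v > 0 ~\text{on}~ [0,t] \qquad \text{and} \qquad Y(t) > \Phi(X(t)).
\label{eq:Vj}
\end{equation}
For fixed $t$ the conditions \eqref{eq:Vj} are open in $\varphi$, so $V_j$ is open.

Let $\varphi = \pi \big( \ell - k \sqrt{2} \big)$, where $k \ge j$.
By Lemma \ref{le:blowUp}, as $t$ increases to $t^* > j$ the value $\Phi(X(t))$ remains bounded while $Y(t) \to \infty$.
So $\varphi \in V_j$.
These values of $\varphi$ are dense in $\mathbb{R}$ because $\sqrt{2}$ is irrational, so $V_j$ is dense.

As $Z$ is countable, the set $\bigcap_j V_j \setminus Z$ is residual, and in particular non-empty.
Let $\varphi$ belong to this set.
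Then $Y(t_j) > \Phi(X(t_j))$ for some sequence $t_j \to \infty$.
By Lemma \ref{le:solution}, $X(t_j) \to \infty$ and $y_\varphi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
By Lemmas \ref{le:powers} and \ref{le:bounded} there is an integer $N \ge 1$, depending only on $m$,
such that for every $\varphi \notin Z$ the first $m$ derivatives of $z = y_\varphi^N$ are positive on $(0,\infty)$.
Eventually $z \ge y_\varphi$, so given $\Phi$ we can choose $\varphi$ as in the previous proof.

It remains to find an equation for $z$ that does not depend on $\varphi$.
We have
\begin{equation}
y' = \frac{z'}{N y^{N-1}}, \qquad
y'' = \frac{z''}{N y^{N-1}} - \frac{(N-1) z'^2}{N^2 y^{2 N - 1}}.
\nonumber
\end{equation}
This change of variables from $(y,y',y'')$ to $(y,z',z'')$ is birational.
So it converts \eqref{eq:main} to $R(x,y,z',z'') = 0$, where $R$ is a non-zero polynomial with integer coefficients.
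The product of $R(x,\zeta y,z',z'')$ over all $N^{\rm th}$ roots of unity $\zeta$
is a non-zero polynomial in $x$, $y^N$, $z'$, and $z''$ with integer coefficients.
Writing $z$ for $y^N$ gives the desired equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tower}]
Let $y = A + B$, as in \eqref{eq:y}.
By Lemma \ref{le:growth} this function is real analytic on $(10,\infty)$ and satisfies (ii).
The last claim of the theorem follows from (ii) because $\exp_i(1) \ge 2^i$.

\myStep{1}{Obtain the equation.}
Let $K$ be the field of all elements that are algebraic over $\mathbb{Q}(x,c,w)$.
It contains $s$, $r^{1/2}$, $y$, and the quantities \eqref{eq:definitions}.
So it also contains $c' = -s \Theta$ and $w' = -h w$.
By Lemma \ref{le:elimination}, the four functions $x$, $y$, $y'$, and $y''$ belong to $K$
and satisfy a non-trivial polynomial relation with integer coefficients.

\myStep{2}{Show that each derivative is eventually positive.}
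Fix $j \ge 0$, and suppose that $y^{(j)}(\xi_k) \le 0$ for a sequence $\xi_k \to \infty$.
By \eqref{eq:symbol} there is a constant $C$ such that
\begin{equation}
\left| A^{(j)} \right| \le C A h^j, \qquad \left| B^{(j)} \right| \le C B h^j.
\label{eq:crude}
\end{equation}
After passing to a subsequence, one of the following three cases holds at every $\xi_k$.

If $r \le w^{1/2}$, then \eqref{eq:basic}, \eqref{eq:wSmall}, and \eqref{eq:crude} give
\begin{equation}
r^{j+1} \left| B^{(j)} \right| \le C (4 x)^j r w^{-1/4} \le C (4 x)^j w^{1/4} \to 0.
\nonumber
\end{equation}
So $r^{j+1} y^{(j)} \to j!$ by Lemma \ref{le:A}.

If $w^{1/2} \le r \le w^{1/6}$, then Lemmas \ref{le:A} and \ref{le:B} both apply.
So $A^{(j)}$ and $B^{(j)}$ are both positive for large $k$.

If $r \ge w^{1/6}$, then \eqref{eq:crude} gives
\begin{equation}
\frac{\left| A^{(j)} \right|}{B h^j} \le \frac{C w^{1/4}}{r} \le C w^{1/12} \to 0.
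\nonumber
\end{equation}
So $\liminf y^{(j)}/(B h^j) \ge 4^{-j}$ by Lemma \ref{le:B}.

In each case $y^{(j)}(\xi_k) > 0$ for large $k$.
This contradiction proves (i).
\end{proof}

\section{Discussion}
\label{sec:conc}

Combined with Borel's theorem, Theorems \ref{th:increasing} and \ref{th:convex} show that for every $m$
the least order in which solutions with $m$ positive derivatives have no majorant is two.
This is the same as for unrestricted solutions.
Unlike \eqref{eq:BBV}, our solutions can be large on long intervals.
Indeed, apply either theorem to the function $x \mapsto \max_{[0,x^2]} \Phi$.
By monotonicity the resulting solution exceeds $\Phi$ throughout a sequence of intervals $[\xi_k,\xi_k^2]$, where $\xi_k \to \infty$,
and thus on a set of upper density one.

Theorem \ref{th:tower} shows that the bounds known for Hardy fields do not follow from sign conditions on the derivatives alone.
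Its solution has an explicit, rational initial condition, and no arithmetic property of the coefficients is involved.
However, the theorem gives one particular rate of growth rather than an arbitrary one.

We do not know whether arbitrary growth in order two is compatible with all derivatives being eventually positive.
The construction of \S\ref{sec:torus} needs two angles, which leaves room for only one unbounded variable.
For this reason $x$ and $y$ must repeatedly return to being polynomially related.
In \S\ref{sec:revolution} there are two independent unbounded variables and only one angle, so small divisors do not arise.
This count is only heuristic, but it suggests the following replacement for Borel's conjecture.

\begin{conjecture}
The family of all increasing real analytic solutions of second-order algebraic differential equations
that satisfy $y(x)/x^C \to \infty$ for every $C$ has a majorant.
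\label{cj:majorant}
\end{conjecture}

By Theorem \ref{th:tower}, any such majorant must eventually exceed a tower of exponentials whose height is proportional to $x$.

\appendix

\section{Proof of Proposition \ref{pr:autonomous}}
\label{app:autonomous}

\begin{proof}
Let $w = 1/y$, $s = \sin(x)$, $c = \cos(x)$, and $r = \sqrt{2 - 2 c + w^2}$.
Then $(\log(y))' = 1/(r - s) \ge \frac{1}{4}$.
Since $r - s \ge \sqrt{2 - 2 c} - s$, blow-up can only occur at a point $x^* \in 2 \pi \mathbb{Z}$.
Just to the left of such a point $r - s \ge 2 |s| \ge \frac{3}{2} (x^* - x)$, so $y \le C (x^* - x)^{-2/3}$.
There we also have $r - s \ge w$, so $(\log(y))' \le y$ is integrable.
Hence the solution exists for all $x \ge 0$, and it increases to infinity.

Let $\delta = w(2 \pi k)^{1/2} \le \frac{1}{4}$.
For $x - 2 \pi k \in [\delta,2 \delta]$ we have $r + s \ge \delta$, thus
\begin{equation}
r - s = \frac{(1-c)^2 + w^2}{r + s} \le 5 \delta^3.
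\nonumber
\end{equation}
Integrating over this interval gives $\log(y(2 \pi (k+1))) \ge y(2 \pi k)/5$.
So $U_k = y(2 \pi k)/10$ satisfies $U_{k+1} \ge \re^{U_k}$ for large $k$.
Since $y$ is increasing, it eventually exceeds every iterated exponential.
Finally, Lemma \ref{le:elimination} applied to the two functions $c$ and $w$ provides a polynomial relation between $y$, $y'$, and $y''$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba75}
S.B.~Bank.
Some results on analytic and meromorphic solutions of algebraic differential equations.
{\em Adv. Math.}, 15:41--62, 1975.

\bibitem{Ba78}
S.B.~Bank.
On the growth of solutions of algebraic differential equations.
{\em Trans. Amer. Math. Soc.}, 240:195--212, 1978.

\bibitem{BaBo37}
N.M.~Basu, S.N.~Bose, and T.~Vijayaraghavan.
A simple example for a theorem of Vijayaraghavan.
{\em J. London Math. Soc.}, 12:250--252, 1937.

\bibitem{Bo99}
\'E.~Borel.
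M\'emoire sur les s\'eries divergentes.
{\em Ann. Sci. \'Ecole Norm. Sup. (3)}, 16:9--131, 1899.

\bibitem{Bo82}
M.~Boshernitzan.
New ``orders of infinity''.
{\em J. Analyse Math.}, 41:130--167, 1982.

\bibitem{Bo86}
M.~Boshernitzan.
Universal formulae and universal differential equations.
{\em Ann. of Math. (2)}, 124:273--291, 1986.

\bibitem{BoPo20}
O.~Bournez and A.~Pouly.
A universal ordinary differential equation.
{\em Log. Methods Comput. Sci.}, 16(1), Paper 28, 2020.

\bibitem{Ha12}
G.H.~Hardy.
Some results concerning the behaviour at infinity of a real and continuous solution of an algebraic differential equation of the first order.
{\em Proc. London Math. Soc. (2)}, 10:451--468, 1912.

\bibitem{Li99}
E.~Lindel\"of.
Sur la croissance des int\'egrales des \'equations diff\'erentielles alg\'ebriques du premier ordre.
{\em Bull. Soc. Math. France}, 27:205--215, 1899.

\bibitem{Ro83}
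M.~Rosenlicht.
The rank of a Hardy field.
{\em Trans. Amer. Math. Soc.}, 280(2):659--671, 1983.

\bibitem{Ru81}
L.A.~Rubel.
A universal differential equation.
{\em Bull. Amer. Math. Soc. (N.S.)}, 4(3):345--349, 1981.

\bibitem{St36}
W.~Stepanoff.
Sur une extension du th\'eor\`eme ergodique.
{\em Compositio Math.}, 3:239--253, 1936.

\bibitem{Vi32}
T.~Vijayaraghavan.
Sur la croissance des fonctions d\'efinies par les \'equations diff\'erentielles.
{\em C. R. Acad. Sci. Paris}, 194:827--829, 1932.

\end{thebibliography}

\end{document}
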